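\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{frontmatter}

\title{When does nuclear matter bind at large $N_c$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nuclear binding at large $N_c$ is studied, without the mean-field
approximation, in the nonrelativistic many-body Hamiltonian generated by
$\omega$, scalar and pion exchange. We prove a necessary and sufficient
condition: matter binds precisely when some meson, with mass $m$ and an
attraction of strength $N_c^{a}$ ($a\le1$), satisfies $m<(1+a)m_\omega/2$.
Otherwise no state of any baryon number has negative energy. For $a<1$ we also
derive the asymptotic binding energy and saturation density. Two-pion exchange
and, in part of its parameter range, a dressed quarkonium turn out to bind,
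contrary to earlier mean-field results. One-pion exchange with
$g_A\propto N_c^{\nu}$ binds if and only if $\nu>m_\pi/m_\omega$. For a
phenomenological $g_A$ linear in $N_c$, and with the $\Delta$ tower included,
it does so for every $N_c\ge34$, whatever the nature of the light scalars.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In the large $N_c$ limit of QCD \cite{thooft,witten} both the baryon mass and
the leading forces between baryons grow like $N_c$. Whether these forces
produce self-bound matter is still debated \cite{rss,kojo}.

Bonanno and Giacosa \cite{bg} examined the problem in the Walecka model
\cite{walecka}, for several interpretations of the resonance $f_0(600)$. In the
mean-field approximation they found binding only for an undressed quarkonium.
They concluded that no realistic scenario binds at large $N_c$, and left the
step beyond the mean field open. It was later suggested that pions might still
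produce loosely bound matter \cite{lecture}.

Other approaches point the opposite way. With $g_A\propto N_c$, pion exchange
gives two-baryon bound states \cite{beane} and classical Skyrme crystals
\cite{klebanov,fcc}. To avoid such crystals, a nucleon with $g_A\sim1$ has been
proposed \cite{hidaka,kojo}. For heavy quarks, Cohen, Kumar and Ndousse
\cite{ckn} and Adhikari, Cohen and Datta \cite{acd} argued that glueball
exchange binds although it is subleading in $N_c$. Ref.~\cite{acd}, which is the
closest to the present work, obtains a close-packed crystal with a spacing of
order $\ln N_c$ by neglecting the kinetic energy of the baryons.

In this work we ask exactly which attractions bind. Two effects compete.
(i) Heavy baryons can avoid the region in which the $\omega$ repels, and so can
profit from a weak attraction of longer range. A homogeneous mean field misses
this. (ii) Localizing a baryon costs a zero-point energy of order $1/N_c$, which
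may exceed the depth of the attractive well. A classical crystal misses this.

We treat both effects with rigorous upper and lower bounds on the quantum
many-body energy. We find that a meson of mass $m$, whose potential scales as
$N_c^{a}$, binds if and only if
\begin{equation}
m<\frac{1+a}{2}\,m_\omega\ . \label{crit}
\end{equation}
To our knowledge this threshold is new, as is the proof that no state of any
baryon number is bound when it fails. The criterion decides the scenarios of
Ref.~\cite{bg}: it confirms some of the mean-field verdicts and reverses others.
It also locates the boundary between the Skyrme picture and the picture with
$g_A\sim1$.

Sec.~2 introduces the model, proves the criterion and applies it to the various
scenarios. Sec.~3 contains the conclusions.

\section{Nuclear matter at large $N_c$ beyond the mean field}

\subsection{The model}

For static baryons, linearly coupled meson fields can be eliminated exactly in
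favor of Yukawa potentials. Adding the kinetic energy gives, for $A$ baryons of
mass $M$,
\begin{equation}
H_A=\sum_{i=1}^{A}\Big(-\frac{\nabla_i^2}{2M}+h_i\Big)+\sum_{i<j}V_{ij}\ ,
\label{ham}
\end{equation}
where $h\ge0$ is the internal excitation energy. Outside a core of fixed radius
$r_0>0$,
\begin{equation}
V=\alpha_\omega Y_\omega-\sum_s\alpha_sY_s
+\frac{\alpha_\pi}{m_\pi^2}\tr\big[X_1X_2^{T}\,\nabla\nabla Y_\pi\big]+W\ ,
\qquad Y_k=\frac{e^{-m_kr}}{r}\ . \label{pot}
\end{equation}
Here $\alpha=g^2/4\pi$ for the $\omega$ and the scalars. The finite sum runs over
the scalars lighter than the $\omega$. These scalars and the pion are called the
\emph{light mesons}; any of them may be absent. Heavier mesons are collected in
the local Hermitian operator $W$.

The $3\times3$ matrix $X$ carries a spin and an isospin index. We allow two
versions.
\begin{itemize}
\item \emph{Nucleons only:} $X^{lm}=\sigma^l\tau^m$, $h=0$ and
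$\alpha_\pi=g_A^2m_\pi^2/(16\pi f_\pi^2)$.
\item \emph{Rotor} ($N,\Delta,\dots$) \cite{anw}: the internal states are
functions of $U\in SU(2)$ with spin $J=N_c/2,N_c/2-1,\dots,J_0$, and $X$ is the
rotation matrix of $U$, projected on these states. The energy $h$ is
$J(J+1)-J_0(J_0+1)$ times a positive coefficient of order $1/N_c$. Since $X$
reduces to $-\sigma^l\tau^m/3$ between nucleons,
$\alpha_\pi=9g_A^2m_\pi^2/(16\pi f_\pi^2)$.
\end{itemize}
All results hold for both Fermi and Bose statistics.

Let $e(\rho)$ be the ground state energy per baryon at density $\rho$, defined
as the lower limit over large Dirichlet cubes. The binding energy per baryon is
\begin{equation}
B=-\inf_A\frac{\inf\operatorname{spec}H_A}{A}\ ,
\end{equation}
so that $e(\rho)\ge-B$. We call matter \emph{bound} if $e(\rho)<0$ for some
$\rho>0$, and \emph{unbound} if $H_A\ge0$ for every $A$. In the second case
there are no nuclei either.

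\subsection{The large $N_c$ limit}

Below, $c$ and $C$ are positive constants independent of $N_c$ and $A$, and
$x\asymp y$ means $c\le x/y\le C$. We assume the following.
\begin{itemize}
\item[(i)] $M\asymp N_c$ and $\alpha_\omega\asymp N_c$. Each light meson has
$\alpha_k\asymp N_c^{a_k}$ with $a_k\le1$.
\item[(ii)] The masses $m_k$ and $m_\omega$ approach limits with
$0<m_k<m_\omega$, up to $O(1/N_c)$. In exponents of $N_c$ and in
Eq.~(\ref{crit}) the limits are meant.
\item[(iii)] For $r\ge r_0$ the heavy mesons are short ranged and do not
overturn the repulsion: $\|W\|\le CN_ce^{-m'r}$ with $m'>m_\omega$, and
$\alpha_\omega Y_\omega+W\ge c_0\,\alpha_\omega Y_\omega$ with a fixed $c_0>0$.
\item[(iv)] For $r<r_0$ the potential is local and $V\ge cN_c$. It is otherwise
arbitrary and may be a hard core.
\end{itemize}
To each light meson we assign a distance, an energy and an exponent:
\begin{gather}
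R_k=\frac{1}{m_\omega-m_k}\ln\frac{m_\omega\alpha_\omega}{m_k\alpha_k}\ ,\qquad
D_k=\Big(1-\frac{m_k}{m_\omega}\Big)\alpha_kY_k(R_k)\ ,\label{RD}\\
\beta_k=\frac{a_km_\omega-m_k}{m_\omega-m_k}\le1\ .
\end{gather}
For $a_k<1$ one has $R_k\asymp\ln N_c$ and $D_k\asymp N_c^{\beta_k}/\ln N_c$.
These are asymptotically the position and the depth of the well formed with the
$\omega$. Eq.~(\ref{crit}) is equivalent to $\beta_k>-1$. We put
$\beta=\max_k\beta_k$.

\begin{theorem}
For all sufficiently large $N_c$, matter is bound if some light meson satisfies
$2m_k<(1+a_k)m_\omega$. It is unbound in every other case, including that of
equality.
\end{theorem}

\begin{theorem}
(a) If $\beta=1$, then $B\ge cN_c$. If in addition the constant in (iv) is large
enough, then $B\asymp N_c$.

(b) If $-1<\beta<1$, then $B\asymp N_c^{\beta}/\ln N_c$.

(c) Suppose in case (b) that a single meson $k$ has $\beta_k=\beta$, and that it
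is a scalar or the pion of the rotor version. Then, as $N_c\to\infty$,
\begin{equation}
\frac{B}{D_k}\to6\ ,\qquad
\frac{e\big(x\sqrt2/R_k^3\big)}{D_k}\to
\begin{cases}-6\ ,&0<x<1\ ,\\ +\infty\ ,&x>1\ .\end{cases}
\end{equation}
In this sense the saturation density is $\sqrt2/R_k^3$.
\end{theorem}

The proofs occupy the next three subsections.

\subsection{The bound side}

We use a face-centered cubic trial state with nearest-neighbor distance $d$. The
sites are $\mathbf x_{\mathbf n}=d\,\mathbf n/\sqrt2$, with
$\mathbf n\in\mathbb Z^3$ and $n_1+n_2+n_3$ even. Each site carries the rotation
\begin{equation}
O_{\mathbf n}=\operatorname{diag}\big((-1)^{n_1},(-1)^{n_2},(-1)^{n_3}\big)\ ,
\qquad O_{\mathbf n}O_{\mathbf n'}^T=O_{\mathbf n-\mathbf n'}\ .
\end{equation}
This four-sublattice pattern is borrowed from the Skyrme model
\cite{fcc,gillard}.

We first construct internal states with $\langle X\rangle=\eta\,O_{\mathbf n}$.
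By rotating the spin, it suffices to treat $O_{\mathbf n}=1$. For nucleons, the
state annihilated by $\vec\sigma+\vec\tau$ has $\eta=-1$. For the rotor we take
the wave function $(\tr U)^\ell$, where $1\le\ell\le N_c$ has the parity of
$N_c$. It contains only spins $J\le\ell/2$. Write $\tr U=2\cos\theta$. The
measure is $\sin^2\theta\,d\theta$, $\tr X=4\cos^2\theta-1$, and $J(J+1)$ is
minus one quarter of the Laplacian on $S^3$. The resulting beta integrals give
\begin{equation}
\eta=\frac{\ell}{\ell+2}\ ,\qquad
\langle J(J+1)\rangle=\frac{3\ell^2}{4(2\ell-1)}\ . \label{rotor}
\end{equation}

Around each site we place the orbital $\sin(\pi r/b)/(\sqrt{2\pi b}\,r)$,
supported in $r<b$, with $d-2b\ge r_0$. Its kinetic energy is $\pi^2/(2Mb^2)$.
The supports are disjoint, so (anti)symmetrization produces no exchange terms,
and the core is never probed.

The average of a solution of $\nabla^2u=m^2u$ over a sphere of radius $r$ is its
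central value times $\sinh(mr)/(mr)$. Averaging $Y_k$ or its derivatives over
two orbitals therefore multiplies them by $F_k^2$, where
\begin{equation}
F_k=2\int_0^1\sin^2(\pi y)\,\frac{\sinh(m_kby)}{m_kby}\,dy\ge1\ .
\end{equation}
Surface terms vanish for a large crystal. For every $\rho<\sqrt2/d^3$ we thus
have $e(\rho)\le e_{\rm tr}$, with
\begin{equation}
e_{\rm tr}=\frac{\pi^2}{2Mb^2}+\langle h\rangle+w
+\frac12\Big[\alpha_\omega F_\omega^2S_\omega-\sum_s\alpha_sF_s^2S_s
+\frac{\alpha_\pi}{m_\pi^2}\eta^2F_\pi^2S_\pi\Big]\ . \label{etr}
\end{equation}
Here $w$ is the contribution of $W$, and
\begin{equation}
S_{\omega,s}=\sum_{\mathbf n\ne0}Y_{\omega,s}(\mathbf x_{\mathbf n})\ ,\qquad
S_\pi=\sum_{\mathbf n\ne0}
\tr\big[O_{\mathbf n}\nabla\nabla Y_\pi(\mathbf x_{\mathbf n})\big]\ .
\end{equation}

For each of the twelve nearest neighbors, such as $\mathbf n=(1,1,0)$, the trace
equals $-Y_\pi''(d)$. All these bonds are attractive. As $d\to\infty$ at bounded
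$b$, the more distant sites and $w$ become negligible. Uniformly in $N_c$,
\begin{align}
e_{\rm tr}=\frac{\pi^2}{2Mb^2}+\langle h\rangle
&+\big(6+o(1)\big)F_\omega^2\alpha_\omega Y_\omega(d)\notag\\
&-\big(6+o(1)\big)\sum_k\eta_k^2F_k^2\alpha_kY_k(d)\ , \label{etr2}
\end{align}
where $\eta_\pi=\eta$ and $\eta_s=1$.

Suppose now that $\beta_k>-1$. Fix $b$, take $\ell=1$ or $2$, and set $d=R_k+T$.
Then
\[
\frac{\alpha_\omega Y_\omega(d)}{\alpha_kY_k(d)}
=\frac{m_k}{m_\omega}\,e^{-(m_\omega-m_k)T}\ .
\]
For a large fixed $T$ the $\omega$ term is less than half the attraction due to
$k$. The other light mesons only lower the energy. Hence
\begin{equation}
e_{\rm tr}\le\frac{C}{N_c}-c\,\frac{N_c^{\beta_k}}{d}\ ,
\end{equation}
where $d\asymp\ln N_c$ if $a_k<1$ and $d\asymp1$ if $a_k=1$. This is negative
for large $N_c$. We have proved the first half of Theorem 1 and the lower bounds
on $B$ in Theorem 2(a,b).

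\subsection{The unbound side}

It is not enough to exclude a two-body bound state, because large clusters can
bind when pairs do not. We need an estimate that is uniform in $A$.
Non-negativity of the many-body energy for a fixed repulsive potential with a
sufficiently small negative part was proved by Lee \cite{lee}; see also Yin
\cite{yin}. Here the radius of the repulsive region diverges, and the constants
must not depend on it.

Fix a radius $R$ and a mass $\mu>0$. For a configuration of $A$ points with
distances $r_{ij}$, we use the following notation:
\begin{itemize}
\item $d_i$ is the distance from $i$ to its nearest neighbor;
\item $P$ is the number of pairs with $r_{ij}<R$;
\item $n_i$ is the number of $j$, including $i$, with $r_{ij}<R$, so that
$\sum_i(n_i-1)=2P$;
\item $f(r)=e^{-\mu(r-R)/2}$ for $r\ge R$, and $f(r)=0$ for $r<R$.
\end{itemize}

\begin{lemma}
With a constant $C$ that depends only on a lower bound for $\mu R$,
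\begin{equation}
\sum_{i<j}f(r_{ij})^2\le C\Big[P+\sum_if(d_i)\Big]\ .
\end{equation}
Moreover, at most $CP$ pairs have both $r_{ij}<2R$ and $\max(n_i,n_j)\ge2$.
\end{lemma}

\emph{Proof.} Divide space into cubes of side $R/2$. Two points in one cube are
closer than $R$, so the sum of $1/n_j$ over the points of a cube is at most $1$.
A ball of radius $(l+1)R$, with $l\ge1$, meets at most $Cl^3$ cubes. For every
$i$, therefore,
\[
\sum_j\frac{f(r_{ij})}{n_j}\le C\sum_{l\ge1}l^3e^{-\mu R(l-1)/2}\le C\ .
\]
Assign each pair to its member $i$ with the larger $n_i$, breaking ties
arbitrarily. Then $1\le n_i/n_j$. If $n_i=1$, we have $f(r_{ij})\le f(d_i)$, and
the pairs assigned to $i$ contribute at most $Cf(d_i)$. If $n_i\ge2$, they
contribute at most $Cn_i\le2C(n_i-1)$. Summing over $i$ gives the first claim.
The second follows from the case $n_i\ge2$, with $f$ replaced by the indicator
function of $r<2R$. $\square$

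The next step uses the ray argument of Dyson \cite{dyson}, in the form given by
Lieb and Yngvason \cite{ly}.

\begin{lemma}
If $\mu R\ge2$, then as quadratic forms
\begin{equation}
\sum_if(d_i)\le80\Big[2P-\mu^{-2}\sum_i\nabla_i^2\Big]\ .
\end{equation}
\end{lemma}

\emph{Proof.} Fix all positions except that of baryon $i$, and divide space into
the Voronoi cells of the other baryons. The cells are convex. Inside a cell,
$d_i$ is the distance $r$ from its center. Consider a ray from the center that
leaves the cell at $r=L\le\infty$. If $L\le R$, then $f$ vanishes on the ray.
Otherwise define, for the vector-valued wave function $\psi$,
\[
Q=\int_0^Lr^2|\partial_r\psi|^2dr\ ,\qquad I=\int_0^Rr^2|\psi|^2dr\ .
\]
For $R-1/\mu\le t\le R\le r<L$ the Cauchy--Schwarz inequality gives
\[
|\psi(r)|^2\le2|\psi(t)|^2+2\Big(\frac1t-\frac1r\Big)Q\ .
\]
Put $z=\mu(r-R)$. Then $r-t\le(1+z)/\mu$, and $r/t\le2+z$ because $t\ge1/\mu$.
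Multiplying by $r^2$ and averaging over $t$, we obtain
\[
r^2|\psi(r)|^2\le2(2+z)^2\big(\mu I+Q/\mu\big)\ .
\]
Since $\int_0^\infty(2+z)^2e^{-z/2}dz=40$, it follows that
$\int_0^Lf\,r^2|\psi|^2dr\le80(I+Q/\mu^2)$. Now integrate over directions, cells
and the remaining positions, and sum over $i$. At most $2P$ baryons have
$d_i<R$, which gives the claim. $\square$

For $\mu R\ge2$ the two lemmas combine, with an absolute constant $C_1$, into
\begin{equation}
\sum_{i<j}f(r_{ij})^2\le C_1\Big[P-\mu^{-2}\sum_i\nabla_i^2\Big]\ .
\label{master}
\end{equation}

Assume now that $2m_k\ge(1+a_k)m_\omega$ for every light meson. Choose a fixed
$\mu$ smaller than all light masses, and define $R$ by
\begin{equation}
c_0\,\alpha_\omega Y_\omega(R)=\mu^2/M\ .
\end{equation}
Then $Re^{m_\omega R}\asymp N_c^2$, so $R\asymp\ln N_c$. Consequently
\begin{equation}
M\alpha_kY_k(R)\asymp N_c^{\,1+a_k-2m_k/m_\omega}\;R^{\,m_k/m_\omega-1}
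\longrightarrow0\ . \label{small}
\end{equation}
In the case of equality the limit is supplied by the negative power of $R$.

For $r\ge r_0$ the term of meson $k$ in Eq.~(\ref{pot}) has operator norm at most
$C\alpha_kY_k(r)$. We distinguish three regions.

(i) For $r<r_0$ we have $V\ge cN_c\ge\mu^2/2M$ at large $N_c$.

(ii) For $r_0\le r<R$ the ratio $\alpha_kY_k/(\alpha_\omega Y_\omega)$ increases
with $r$. By Eq.~(\ref{small}) it is $o(1)$ at $r=R$. Hence
$V\ge\frac12c_0\alpha_\omega Y_\omega(r)\ge\mu^2/2M$.

(iii) For $r\ge R$ we drop the positive term $\alpha_\omega Y_\omega+W$ and use
$Y_k(r)\le Y_k(R)f(r)^2$. This gives $V\ge-\epsilon\,(\mu^2/2M)f(r)^2$, where
$\epsilon\to0$ by Eq.~(\ref{small}).

Inserting these bounds in Eq.~(\ref{ham}) and using Eq.~(\ref{master}), we find
\begin{equation}
H_A\ge\frac{\mu^2}{2M}\,(1-C_1\epsilon)
\Big[P-\mu^{-2}\sum_i\nabla_i^2\Big]\ge0
\end{equation}
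for all $A$, as soon as $C_1\epsilon\le1$. This completes the proof of Theorem 1.

\subsection{Binding energy and saturation}

For the upper bound in Theorem 2(a) we apply Lemma 1 with $R=r_0$. Outside the
core $V\ge-CN_cf^2$. If $V\ge vN_c$ inside it, then
$\sum V_{ij}\ge(v-C)N_cP-CN_cA$. Thus $B\le CN_c$ when $v$ is large enough.

Now let $-1<\beta<1$. Choose $k$ with $\beta_k=\beta$, and write $D=D_k$ and
$t=r-R_k$. Eq.~(\ref{RD}) gives the identities
\begin{equation}
\alpha_\omega Y_\omega=D\,\frac{R_k}{r}\,\frac{m_ke^{-m_\omega t}}{m_\omega-m_k}\ ,
\qquad
\alpha_kY_k=D\,\frac{R_k}{r}\,\frac{m_\omega e^{-m_kt}}{m_\omega-m_k}\ .
\label{morse}
\end{equation}
Any other light meson $k'$ satisfies
\begin{equation}
\alpha_{k'}Y_{k'}(R_k)\asymp D\,N_c^{(1-m_{k'}/m_\omega)(\beta_{k'}-\beta)}\ .
\label{others}
\end{equation}
This is $O(D)$ in general and $o(D)$ in case (c). Fix a small $\delta>0$, and put
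$R=(1-\delta)R_k$ and $R'=(1+\delta)R_k$. The potential obeys three bounds.

(i) For $r<R$, $V\ge KD$ with $K\to\infty$. Inside the core this holds because
$D=o(N_c)$. Outside it, Eqs.~(\ref{morse}) and (\ref{others}) show that the
light terms are $o(1)$ relative to the $\omega$ term, which is at least
$cDe^{m_\omega\delta R_k}$.

(ii) For $r\ge R$, $V\ge-\gamma D$, where $\gamma=O(1)$ in general and
$\gamma=1+o(1)$ in case (c). Indeed, for $t<-T$, with $T$ large and fixed, the
$\omega$ dominates and $V\ge0$. For $t\ge-T$ all terms are $O(D)$,
$R_k/r\le1+o(1)$, and $W=o(D)$. In case (c) the term of meson $k$ is at least
$-(1+o(1))\alpha_kY_k$. For the pion this holds because $X_1X_2^T$ is a rotation
matrix before projection, and
$\nabla\nabla Y_\pi=m_\pi^2Y_\pi[\hat r\hat r+O(1/r)]$. Finally,
\[
\frac{m_ke^{-m_\omega t}-m_\omega e^{-m_kt}}{m_\omega-m_k}\ge-1\ ,
\]
with equality at $t=0$.

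(iii) For $r\ge R'$, $V\ge-CDe^{-\mu t}\ge-o(D)\,e^{-\mu(r-R)/4}$. The second
step uses $t\ge\delta R_k$ and $t\ge(r-R)/2$.

By Lemma 1, with $\mu/4$ in place of $\mu$, the pairs with $r_{ij}\ge R'$
contribute at least $-o(D)(P+A)$. It remains to count the pairs with
$R\le r_{ij}<R'$.

At most twelve points with mutual distances $\ge1$ fit on the unit sphere
\cite{kiss}. By compactness the same holds in a sufficiently thin shell around
it. For small $\delta$ there are therefore at most $6A$ such pairs among the
baryons with $n_i=1$. By Lemma 1 there are at most $CP$ others. Altogether, for
large $N_c$,
\begin{equation}
\sum_{i<j}V_{ij}\ge\frac K2\,DP-\big(6\gamma+o(1)\big)DA\ . \label{sticky}
\end{equation}
Hence $B\le(6\gamma+o(1))D$, which completes the proof of part (b).

For part (c) we return to Eq.~(\ref{etr2}) with $d=R_k$. We choose $\ell$ and
$(m_\omega b)^{-2}$ of order $(N_cD/m_\omega)^{1/2}$. This quantity diverges
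because $\beta>-1$, and it is $o(N_c)$. The kinetic and rotational energies are
then $o(D)$, while all $F$ and $\eta^2$ tend to $1$. By Eq.~(\ref{morse}),
$e_{\rm tr}=-6D+o(D)$. Together with Eq.~(\ref{sticky}) this gives $B/D\to6$ and
the statement for $x<1$.

For $x>1$ choose $\delta$ so that $x(1-\delta)^3>1$. Deleting at most $P$ baryons
leaves a set with mutual distances $\ge R$. By the sphere packing theorem
\cite{hales}, the density of such a set in a large cube is asymptotically at
most $\sqrt2/R^3$. Thus $P\ge cA$ in every configuration, and
Eq.~(\ref{sticky}) gives $e/D\to+\infty$. This proves Theorem 2.

\subsection{The scalar scenarios}

We now apply Theorem 1 to the scenarios of Ref.~\cite{bg}, omitting one-pion
exchange as was done there. We use the parameters of that work, in particular
$\alpha_\omega=4.79N_c$ and $m_\omega=783$ MeV.

With a single scalar, $\alpha_s/\alpha_\omega\le11.10/14.37$ at large $N_c$.
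Assumptions (iii) and (iv) then hold for the unmodified Yukawa potentials if
$r_0$ is small. With two scalars, the heavy one has a larger coupling than the
$\omega$, and we require a core with $r_0\ge0.1$ fm. The results are listed in
Table~\ref{tab}.

\begin{table}[h]
\centering\small
\begin{tabular}{lccll}
\hline
Scenario & $a$ & Limiting mass (MeV) & Ref.~\cite{bg} & Theorem 1\\
\hline
Quarkonium & 1 & 600 & bound & bound\\
Dressed quarkonium & 1 & 695 to 783 & unbound & \textbf{bound}\\
Dressed quarkonium & 1 & 783 to 849 & unbound & unbound\\
Tetraquark & 0 & $\infty$ & unbound & unbound\\
Two scalars & 1, 0 & 1225, $\infty$ & unbound & unbound\\
Two-pion exchange & 1 & $2m_\pi$ & unbound & \textbf{bound}\\
Glueball & 0 & 600 & unbound & unbound\\
Molecule, companion pole & & absent & unbound & unbound\\
\hline
\end{tabular}
\caption{Binding at large $N_c$ without one-pion exchange. The masses of the
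dressed quarkonium follow from the range of loop corrections quoted in
Ref.~\cite{bg}. The value 783 MeV itself is excluded.}
\label{tab}
\end{table}

The two reversals have the same origin. The homogeneous mean field compares the
volume integrals $g^2/m^2$ of attraction and repulsion. For $a=1$ the exact
criterion compares only their ranges, and in both cases $B\ge cN_c$.

The glueball shows the role of the zero-point motion. At 600 MeV it is lighter
than the $\omega$, so the potential has a well and a classical crystal would
bind. The quantum system does not: for $a=0$ the mass must be below
$m_\omega/2\simeq392$ MeV. An effective two-pion scalar with $m=280$ MeV passes
this test even if its strength is only $N_c^0$. Theorem 2 then gives
$B\asymp N_c^{\beta}/\ln N_c$ with $\beta=-280/503\simeq-0.56$.

\subsection{The scenario with one-pion exchange}

Let $g_A\propto N_c^\nu$ with $\nu\le1$. Since $f_\pi^2\propto N_c$, we have
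$a_\pi=2\nu-1$. By Theorem 1, the pion binds if and only if
\begin{equation}
\nu>\frac{m_\pi}{m_\omega}\simeq0.18\ .
\end{equation}
For the nucleon with $g_A\sim1$ of Ref.~\cite{hidaka}, one-pion exchange
therefore cannot bind against an $\omega$ of standard strength, at any fixed
$m_\pi>0$.

Ref.~\cite{bg}, on the other hand, adopts $g_A=1+0.089N_c$. Once the associated
one-pion potential is kept, \emph{every} row of Table~\ref{tab} binds. This can
be made quantitative.

\begin{theorem}
Consider the rotor version with $g_A=1+0.089N_c$, $\alpha_\omega\le4.79N_c$ and,
in MeV,
\begin{gather*}
M=313N_c\ ,\quad m_\omega\ge780\ ,\quad m_\pi=140\ ,\quad
f_\pi=92.4\sqrt{N_c/3}\ ,\\
h=\frac{293}{N_c}\big[J(J+1)-J_0(J_0+1)\big]\ .
\end{gather*}
Allow any scalars, any $W\le0$ and any core with $r_0\le0.78$ fm. Then for every
$N_c\ge34$ matter is bound, and
\begin{equation}
B\ge\Big(0.78\,N_c+63-\frac{3000}{N_c}\Big)\ {\rm MeV}>0\ .
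\end{equation}
\end{theorem}

\emph{Proof.} In Eq.~(\ref{etr}) take $d=(100\ {\rm MeV})^{-1}\simeq1.97$ fm and
$b=0.3d$, so that $d-2b>0.78$ fm. Take $\ell=13$ for odd $N_c$ and $\ell=14$ for
even $N_c$. The scalars and $W$ only lower the energy and are dropped. Since
$Y_\omega$ decreases with $m_\omega$, we may set $m_\omega=780$ MeV. All energies
below are in MeV.

(i) The kinetic energy is less than $1752/N_c$. By Eq.~(\ref{rotor}),
$\langle h\rangle<1596/N_c$ and $\eta^2\ge(13/15)^2$.

(ii) The shell at distance $\sqrt j\,d$ contains $12$, $6$ and $24$ sites for
$j=1,2,3$. For $j\ge4$ it contains at most $2(2\sqrt{2j}+1)^2\le25j$ sites. With
$m_\omega d=7.8$ this gives
\[
d\,S_\omega<(4.917+0.069+0.019+0.011)\times10^{-3}<5.05\times10^{-3}\ .
\]
The weight $2\sin^2\pi y$ has second moment $1/3-1/(2\pi^2)<0.2827$. Its higher
even moments are at most $1/5-1/\pi^2+3/(2\pi^4)<0.1141$. With
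$z=m_\omega b=2.34$,
\[
F_\omega\le1+0.2827\,\frac{z^2}{6}
+0.1141\Big(\frac{\sinh z}{z}-1-\frac{z^2}{6}\Big)<1.291\ .
\]
So $F_\omega^2<1.67$, and the $\omega$ contributes less than $2.02N_c$.

(iii) By cubic symmetry,
$S_\pi=3\sum_{\mathbf n\ne0}(-1)^{n_1}\partial_1^2Y_\pi(\mathbf x_{\mathbf n})$.
Each plane of fixed $n_1$ is a square lattice of spacing $d$, and $m_\pi d=1.4$.

In the plane $n_1=0$ every term equals $-(1+m_\pi r)e^{-m_\pi r}/r^3$ and is
negative. The $4$, $4$, $4$ and $8$ sites at $r/d=1,\sqrt2,2,\sqrt5$ already give
less than $-3.19/d^3$.

On the other planes we use Poisson summation. The two-dimensional Fourier
transform of $Y_\pi$ is $2\pi e^{-\kappa|x_1|}/\kappa$, with
$\kappa^2=m_\pi^2+G^2$ and $\mathbf G=2\pi(p,q)/d$. The odd planes are shifted by
half a diagonal, which gives a phase $(-1)^{n_1(p+q)}$. Summing the geometric
series in $n_1$, these planes contribute
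\[
\frac{4\pi}{d^3}\sum_{p,q\in\mathbb Z}
\frac{u_{pq}}{(-1)^{p+q+1}e^{u_{pq}/\sqrt2}-1}\ ,\qquad
u_{pq}=\sqrt{1.96+4\pi^2(p^2+q^2)}\ .
\]
The terms with even $p+q$ are negative. Among them, $(0,0)$ gives less than
$-0.379$, and the four terms $(\pm1,\pm1)$ give less than $-0.062$. The four
terms with $p^2+q^2=1$ give less than $0.275$. There are $4j$ odd terms with
$\max(|p|,|q|)=j$, and each has $u_{pq}\ge2\pi j$. The remaining odd terms thus
add up to at most $\sum_{j\ge2}8\pi j^2/(e^{\sqrt2\pi j}-1)<0.015$. Therefore
\[
d^3S_\pi<-3\,(3.19+4\pi\times0.151)<-15\ .
\]
We have $F_\pi\ge1$ and $\alpha_\pi/(m_\pi^2d^3)>62.9\,g_A^2/N_c$. The pion
therefore contributes less than
\[
-354\,\frac{g_A^2}{N_c}<-2.80N_c-63-\frac{354}{N_c}\ .
\]

Adding (i)--(iii) gives $e_{\rm tr}<2994/N_c-0.78N_c-63$. The stated bound on $B$
follows. It increases with $N_c$ and is positive at $N_c=34$. $\square$

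\section{Conclusions}

We have determined when the meson-exchange Hamiltonian (\ref{ham}) binds at large
$N_c$. The couplings enter the answer only through their exponents: binding
occurs if and only if some attractive meson has $m<(1+a)m_\omega/2$. On the
unbound side the result covers all correlations and all baryon numbers. On the
bound side, a subleading attraction gives a binding energy of order
$N_c^\beta/\ln N_c$, where $\beta$ can take any value between $-1$ and $1$.

Without one-pion exchange, the absence of binding reported in Ref.~\cite{bg}
becomes a theorem for the tetraquark, two-scalar, glueball and molecular
scenarios. It fails for two-pion exchange and for a dressed quarkonium lighter
than the $\omega$. With one-pion exchange and $g_A\propto N_c$ it fails in all of
them. The nature of the light scalars therefore matters for the existence of
nuclear matter at large $N_c$ only if $g_A$ grows much more slowly than in the
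standard counting.

These are statements about the Hamiltonian (\ref{ham}), not about QCD itself.
Retardation, relativistic corrections and many-body forces are not included, and
neither is a $\rho$ meson degenerate with the $\omega$. Binding by a meson with
$a_k=1$ is insensitive to the last two omissions, as long as they change the
trial energy per baryon by at most $CN_ce^{-m''d}$ with $m''>m_k$: it suffices to
increase $d$ in Eq.~(\ref{etr2}). The proof of non-binding does rely on the form
of Eq.~(\ref{pot}), and on $m_\pi>0$.

The value $34$ is only a sufficient number of colors, and for $\beta=1$ we have
not identified the ground state. It remains open whether matter stays bound for
all $N_c$ between $3$ and $34$, or first dissolves and then reappears.

\end{document}
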